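\documentclass[a4paper]{article}
\usepackage[top=25truemm,bottom=25truemm,left=20truemm,right=20truemm]{geometry}
\usepackage{amsmath,amsthm,amssymb,indentfirst,titlesec}
\usepackage{hyperref}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sdiv}{div}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\gr}{_\mathrm{gr}}
\newcommand{\omid}{\langle\omega\rangle}
\newcommand{\hdiv}{\sdiv^{\nabla'_{\bullet,H}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\titleformat{\section}{\large\scshape}{\thesection.}{3pt}{}

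\title{\bfseries Automorphisms of the Graded Goldman--Turaev Lie Bialgebra\\ on a Closed Surface: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short and elementary proof of Taniguchi's description of the pro-unipotent automorphism group of the graded Goldman--Turaev Lie bialgebra on a closed surface. The main step is the absence of invariant $2$-tensors, which we obtain by testing a derivation against the powers of one long word. Neither a basis of the whole trace space nor the geometry of quiver varieties is needed.
\end{abstract}

\noindent\textit{2020 Mathematics Subject Classification: 16S15, 17B40, 17B62, 57K20.}

\section{Introduction}

Free loops on an oriented surface span a Lie bialgebra, with the bracket of Goldman \cite{goldman} and the cobracket of Turaev \cite{turaev}. Its completion is called \textit{formal} if it is isomorphic to the associated graded. For surfaces with boundary, Alekseev--Kawazumi--Kuno--Naef \cite{akkn0,akkn} identified the formality problem with a generalisation of the Kashiwara--Vergne (KV) problem, solved it, and showed that the solutions form a torsor over a pro-unipotent group $\mathrm{KRV}$ cut out by a divergence condition. Formality for a closed surface follows by capping off the boundary. The corresponding group was determined by Taniguchi \cite{tani}, whose theorem is the subject of this paper.

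Let $H$ be the first homology of the closed surface of genus $g$, and $\omega=\sum_i[x_i,y_i]$ its symplectic element. Write $\hat L(H)_\omega$ and $\hat T(H)_\omega$ for the completed free Lie algebra and the completed tensor algebra on $H$ modulo $\omega$. The graded Goldman--Turaev Lie bialgebra is the space $|\hat T(H)_\omega|/\KK|1|$, where $|B|=B/[B,B]$ is the \textit{trace space} of an algebra $B$. As in \cite{tani}, its \textit{pro-unipotent automorphism group} consists of those automorphisms of $\hat L(H)_\omega$ that are the identity on the associated graded and induce automorphisms of this Lie bialgebra.

\begin{theorem*}[Theorem \ref{thm:main}; \cite{tani}, Theorem 6.2]
For every genus $g$, this group equals $\mathrm{KRV}_{(g,0)}=\exp(\mathfrak{krv}_{(g,0)})$, with
\[
	\mathfrak{krv}_{(g,0)}=\{f\in\Der^+(\hat L(H)_\omega):\hdiv(f)\in\Ker(|\bar\Delta_\omega|)\}.
\]
\end{theorem*}
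\noindent The divergence $\hdiv$ and the reduced coproduct $\bar\Delta_\omega$ are recalled in Section \ref{sec:closed}.

The proof in \cite{tani}, the only earlier one we know, has three substantial ingredients. The first is a basis of $|T(H)_\omega|$, constructed by analysing the holonomy of a non-terminating rewriting system. The second is the determination of the centre of the Lie algebra $|T(H)_\omega|$ by Crawley-Boevey--Etingof--Ginzburg \cite{cbeg}, which rests on the geometry of quiver varieties. These two together show that there are no invariant $2$-tensors. The third is the factorisation of the cobracket through a homological connection \cite{tani0}, along with a formula for the variation of that connection.

We use none of the three. The rewriting fails to terminate only on cyclic words in $x_g$ and $y_g$ alone, and we avoid these by working where $x_1$ occurs more often than $y_1$. There, a normal form takes a few lines. It is enough to show that $|uw^n|=0$ for large $n$ forces $u\in[T(H)_\omega,w]$, where $w=x_1^mx_2$. Since $m$ is arbitrary, we may take $w$ longer than the values of a given derivation on the generators. Two applications of this one fact then show that a derivation acting trivially on traces is inner, and the results on the centre and on invariant tensors follow at once. Finally, the cocycle identity of a Lie bialgebra replaces the calculus of connections. Beyond the definitions, the only results we quote are the standard formulae for the graded Lie bialgebra and the diamond lemma.

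Several ideas are borrowed. Testing a derivation against powers, in order to prove that it is inner, is the method used for free algebras in the appendices of \cite{akkn0,akkn}. Lemma 6.3 of \cite{tani} adapts it to $T(H)_\omega$ for words of length at most two. The reduction to invariant tensors, the top-degree argument in Proposition \ref{prop:inv} and the lifting in Lemma \ref{lem:lift} follow Section 6 of \cite{tani}. The identities behind Lemma \ref{lem:div} are known in the free case \cite{akkn}. Bases of trace spaces of preprojective algebras were studied earlier by Schedler \cite{schedler2}. Our contribution is the argument of Section \ref{sec:inner} and the shorter route it opens; the borrowed steps are proved in full.

\medskip
\noindent\textbf{Organisation of the paper.} Section \ref{sec:gt} fixes the notation for the graded Lie bialgebra. Section \ref{sec:inner} shows that it has no invariant $2$-tensors, and Section \ref{sec:closed} deduces the theorem.

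\medskip
\noindent\textbf{Conventions.} We work over a field $\KK$ of characteristic zero. The degree $d$ part of a graded space $V$ is $V^{(d)}$, its positive-degree part is $V^+$, and a hat denotes the degree completion. A bracket without a subscript is a commutator.

\section{The Graded Goldman--Turaev Lie Bialgebra}\label{sec:gt}

Fix a symplectic basis $(x_i,y_i)_{1\leq i\leq g}$ of $H$, with $\langle x_i,y_j\rangle=\delta_{ij}$. We call its elements \textit{letters} and give them degree $1$. Let $T=T(H)$ be the tensor algebra and $L=L(H)\subset T$ the free Lie algebra. Let $L_\omega=L(H)_\omega$ be the quotient of $L$ by the Lie ideal generated by $\omega$, and put
\[
	A=T(H)_\omega=T/\omid=UL_\omega,\qquad \fg=|A|/\KK|1|\cong|A|^+.
\]
The space $|T|$ has the cyclic words as a basis. The kernel of $|T|\to|A|$ is spanned by the elements $|b\omega|$, where $b$ is a word.

\begin{definition}
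For a cyclic word $a=|z_1\cdots z_n|$, with indices read cyclically, let $\sigma(a)$ be the derivation of $T$ with
\[
	\sigma(a)(z)=\sum_j\langle z_j,z\rangle\,z_{j+1}\cdots z_{j-1}\qquad(z\in H).
\]
For $b\in T$, put
\[
	[a,|b|]\gr=|\sigma(a)(b)|,\qquad
	\delta\gr(a)=\sum_{j\neq k}\langle z_j,z_k\rangle\,|z_{j+1}\cdots z_{k-1}|\otimes|z_{k+1}\cdots z_{j-1}|.
\]
All three are extended linearly in $a$.
\end{definition}

The following standard description is our starting point. See Section 3 of \cite{akkn} for the formulae on a surface with one boundary component, from which the closed case is obtained by capping. See \cite{schedler1} and Section 8.1 of \cite{schedler2} for the Lie bialgebra structure and its descent to the quotient.

\begin{theorem}[\cite{akkn,schedler1,schedler2}]
The operations $[\cdot,\cdot]\gr$ and $\delta\gr$ have degree $-2$ and induce a Lie bialgebra structure on $\fg$. Up to the overall sign of each operation, $\hat\fg$ is the associated graded of the Goldman--Turaev Lie bialgebra of the closed surface of genus $g$.
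\end{theorem}

The signs do not affect the automorphism group. Writing $a\cdot t$ for the adjoint action of $a\in\fg$ on $t\in\fg\otimes\fg$, the cocycle axiom reads
\begin{equation}\label{eq:cocycle}
	\delta\gr([a,b]\gr)=a\cdot\delta\gr(b)-b\cdot\delta\gr(a).
\end{equation}

We also need the familiar correspondence between cyclic words and symplectic derivations \cite{kontsevich}. For a derivation $D$ of $T$, put
\[
	\theta(D)=\sum_i\big(x_iD(y_i)-y_iD(x_i)\big).
\]
Note that $\theta(D)$ determines $D$.

\begin{lemma}\label{lem:ham}
For $a\in|T|^{(n)}$, we have $\sigma(a)(\omega)=0$ and $|\theta(\sigma(a))|=na$. Conversely, a derivation of $T$ of degree $k\geq1$ that kills $\omega$ equals $\sigma(a)$ for some $a\in|T|^{(k+2)}$.
\end{lemma}
\noindent Proof. Let $\tau$ move the first letter of a word to its end. The Leibniz rule and the definition of $\sigma$ give
\[
	D(\omega)=\theta(D)-\tau\theta(D),\qquad \theta(\sigma(|z_1\cdots z_n|))=\sum_{j=1}^{n}\tau^j(z_1\cdots z_n).
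\]
The first assertion follows. If $D$ has degree $k$ and kills $\omega$, then $\theta(D)$ is $\tau$-invariant. Hence $a=|\theta(D)|/(k+2)$ satisfies $\theta(\sigma(a))=\theta(D)$.\qed

\section{Inner Derivations and Invariant Tensors}\label{sec:inner}

Throughout this section, $g\geq2$. The relation $\omega=0$ can be written as the rewriting rule
\[
	y_gx_g\mapsto x_gy_g+\sum_{i<g}[x_i,y_i].
\]

\begin{definition}
A word is \textit{reduced} if it has no subword $y_gx_g$, and a cyclic word is reduced if all its rotations are. The \textit{charge} of a word or cyclic word is the number of $x_1$'s in it minus the number of $y_1$'s.
\end{definition}

The rule decreases the degree-lexicographic order in which $y_g$ is the largest letter, and its left-hand side does not overlap itself. By the diamond lemma (\cite{bergman}, Theorem 1.2), the reduced words form a basis of $A$. For $u\in T$, let $N(u)\in T$ be the unique linear combination of reduced words congruent to $u$ modulo $\omid$. Since $x_1$ is neither $x_g$ nor $y_g$, we have
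\begin{equation}\label{eq:split}
	N(ux_1v)=N(u)\,x_1\,N(v).
\end{equation}

\begin{lemma}\label{lem:indep}
The reduced cyclic words of positive charge are linearly independent in $|A|$.
\end{lemma}
\noindent Proof. On the subspace of $|T|$ spanned by the cyclic words containing $x_1$, define a linear map by $\nu(|x_1u|)=|x_1N(u)|$. The choice of the occurrence of $x_1$ does not matter: by \eqref{eq:split}, both displayed occurrences in $|x_1ux_1v|$ give $|x_1N(u)x_1N(v)|$. The map $\nu$ fixes the reduced cyclic words in its domain. It kills $|b\omega|$ for every word $b=b'x_1b''$, because $N(b''\omega b')=0$.

Let $s\in|T|$ be a linear combination of reduced cyclic words of positive charge that vanishes in $|A|$. All terms of $\omega$ have charge $0$, so $s$ is a linear combination of elements $|b\omega|$ with $b$ of positive charge. Every such $b$ contains $x_1$. Therefore $s=\nu(s)=0$.\qed

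\begin{lemma}\label{lem:power}
Let $w=x_1^mx_2$ with $m\geq1$, and let $u\in A^{(d)}$. If $|uw^n|=0$ in $|A|$ for some $n>d$, then $u\in[A,w]$.
\end{lemma}
\noindent Proof. Every reduced word can be written as $w^icw^j$, where $c$ is a reduced word, possibly empty, that neither begins nor ends with $w$. Modulo $[A,w]$, this equals $cw^{i+j}$. Adding an element of $[A,w]$ to $u$ does not change $|uw^n|$, so we may assume
\[
	u=\sum_c\lambda_c\,cw^{j(c)},
\]
where the words $c$ are distinct and $j(c)$ is determined by the degree $d$. Then $\sum_c\lambda_c|cw^{n+j(c)}|=0$. These cyclic words are reduced, since $w$ contains no $y_g$ and does not begin with $x_g$. Their charge is at least $mn-d>0$. By Lemma \ref{lem:indep}, it remains to check that they are distinct.

The letter $x_2$ appears in $w$ only at the end, so two different occurrences of $w$ never overlap. Hence an occurrence of $w$ in $|cw^{n+j(c)}|$ is either one of the displayed copies or lies inside $c$. As $c$ neither begins nor ends with $w$, the displayed copies form a maximal run of consecutive occurrences. Any other run lies inside $c$ and has at most $d<n$ members. Thus $c$ is recovered from the cyclic word by deleting its longest run. We conclude that all $\lambda_c$ vanish.\qed

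\begin{proposition}\label{prop:inner}
Let $D$ be a derivation of $A$, homogeneous of degree $k\geq-1$. If $|D(b)|=0$ for all homogeneous $b$ of sufficiently large degree, then $D$ is inner.
\end{proposition}
\noindent Proof. Take $w=x_1^{k+2}x_2$. For large $n$, we have
\[
	0=|D(w^{n+1})|=(n+1)\,|D(w)w^n|.
\]
By Lemma \ref{lem:power}, $D(w)=[u,w]$ for some $u$, which we may take in $A^{(k)}$ (so $u=0$ if $k=-1$). The derivation $D'=D-[u,\cdot\,]$ satisfies the same hypotheses as $D$, and it kills $w$. For a letter $z$ and large $n$, we therefore have
\[
	0=|D'(zw^n)|=|D'(z)w^n|.
\]
By Lemma \ref{lem:power} again, $D'(z)\in[A,w]$. But $D'(z)$ has degree $k+1$, which is less than $\deg w=k+3$. Hence $D'(z)=0$ for every letter, and $D'=0$.\qed

\begin{corollary}\label{cor:centre}
Let $a\in|A|^{(n)}$ with $n\geq1$. If $[a,b]\gr=0$ for all homogeneous $b\in|A|$ of degree at least $3$, then $a=0$.
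\end{corollary}
\noindent Proof. Lift $a$ to $\tilde a\in|T|^{(n)}$. By Lemma \ref{lem:ham}, $\sigma(\tilde a)$ induces a derivation of $A$. By Proposition \ref{prop:inner}, this derivation is $[u,\cdot\,]$ for some $u\in A$. The formula $n\tilde a=|\theta(\sigma(\tilde a))|$ then gives, in $|A|$,
\[
	na=\sum_i\big|x_i[u,y_i]-y_i[u,x_i]\big|=-2\,|u\omega|=0.
\]
Hence $a=0$.\qed

\begin{remark}
In particular, the centre of $|A|$ is $\KK|1|$. This is the case of Theorem 8.6.1 (ii) of \cite{cbeg} that is quoted in \cite{tani}.
\end{remark}

\begin{proposition}\label{prop:inv}
If $t\in\fg\otimes\fg$ satisfies $b\cdot t=0$ for all $b\in\fg$, then $t=0$.
\end{proposition}
\noindent Proof. Suppose $t\neq0$, and let $i$ be the largest degree for which the component of $t$ in $\fg^{(i)}\otimes\fg$ is non-zero. Write this component as $\sum_sa_s\otimes a'_s$ with the $a'_s$ linearly independent. Let $b$ be homogeneous of degree $e\geq3$. Since $i+e-2>i$, the component of $b\cdot t$ in $\fg^{(i+e-2)}\otimes\fg$ is $\sum_s[b,a_s]\gr\otimes a'_s$. So each $[b,a_s]\gr$ vanishes in $\fg$, and also in $|A|$ because its degree is positive. Corollary \ref{cor:centre} gives $a_s=0$ for all $s$, a contradiction.\qed

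\section{The Automorphism Group}\label{sec:closed}

Let $\Der^+(\hat L_\omega)$ be the Lie algebra of continuous derivations of $\hat L_\omega$ that raise the degree. Its elements are the series $f=\sum_{k\geq1}f_k$, with $f_k$ a derivation of $L_\omega$ of degree $k$. The group $\Aut^+(\hat L_\omega)=\exp(\Der^+(\hat L_\omega))$ consists of the automorphisms with identity associated graded. Both act on $\hat A$ and hence on $\hat\fg$.

Write $\Delta$ and $S$ for the coproduct and the antipode of $T$ or of $A$. The reduced coproduct $\bar\Delta_\omega(a)=\Delta(a)-a\otimes1-1\otimes a$ of $A$ induces a map $|\bar\Delta_\omega|\colon|A|\to|A|\otimes|A|$, which extends to the completions.

Next, we spell out the divergence of \cite{tani0,tani}. It is defined using the standard free resolution
\[
	0\to P_1\xrightarrow{\partial_1}P_0\xrightarrow{\partial_0}A^+\to0,\qquad P_0=A\otimes H,\quad P_1=A\otimes\KK\omega,
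\]
of left $A$-modules, where $\partial_0(a\otimes z)=az$ and $\partial_1(1\otimes\omega)=\sum_i(x_i\otimes y_i-y_i\otimes x_i)$. The connection $\nabla'_{\bullet,H}$ is the one that vanishes on the bases $(1\otimes z)_z$ and $1\otimes\omega$, so its divergence takes the following form.

\begin{definition}
Let $f$ be a derivation of $L_\omega$ of degree $k\geq1$. Choose $\KK$-linear maps $\lambda_j\colon P_j\to P_j$ for $j=0,1$ such that
\[
	\lambda_j(ap)=f(a)p+a\lambda_j(p),\qquad \partial_0\lambda_0=f\partial_0,\qquad\partial_1\lambda_1=\lambda_0\partial_1.
\]
Let $\Tr(\lambda_j)\in|A|$ be the sum of the diagonal coefficients of $\lambda_j$ in the above basis, and put
\[
	\hdiv(f)=\Tr(\lambda_0)-\Tr(\lambda_1)\in|A|^{(k)}.
\]
This is extended to $\Der^+(\hat L_\omega)$ degree by degree.
\end{definition}

Two choices of $(\lambda_0,\lambda_1)$ differ by $(\partial_1h,h\partial_1)$ for an $A$-linear map $h\colon P_0\to P_1$, so they give the same value. The opposite sign convention for the divergence would not change the statement below.

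\begin{theorem}\label{thm:main}
Let $g\geq0$ and $f\in\Der^+(\hat L_\omega)$. Then $\exp(f)$ induces an automorphism of the Lie bialgebra $(\hat\fg,[\cdot,\cdot]\gr,\delta\gr)$ if and only if $\hdiv(f)\in\Ker(|\bar\Delta_\omega|)$. In other words, the pro-unipotent automorphism group is $\mathrm{KRV}_{(g,0)}=\exp(\mathfrak{krv}_{(g,0)})$.
\end{theorem}

Two lemmas translate the statement into the language of $\fg$. In both, $f$ is a derivation of $L_\omega$ of degree $k\geq1$.

\begin{lemma}\label{lem:lift}
There is a derivation $F$ of $L$ of degree $k$ that induces $f$ and kills $\omega$.
\end{lemma}
\noindent Proof. Let $I=\Ker(L\to L_\omega)$. Lifting the values of $f$ on the letters gives a derivation $F$ of $L$ of degree $k$ that induces $f$, so $F(\omega)\in I^{(k+2)}$. Since $H$ generates $L$ and $k\geq1$, we have $I^{(k+2)}=[H,I^{(k+1)}]$. Write $F(\omega)=\sum_i([a_i,y_i]+[x_i,b_i])$ with $a_i,b_i\in I^{(k+1)}$. Now subtract $a_i$ from $F(x_i)$ and $b_i$ from $F(y_i)$.\qed

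\medskip
Extend such an $F$ to $T$. By Lemma \ref{lem:ham}, $F=\sigma(\tilde\varphi)$ for some $\tilde\varphi\in|T|^{(k+2)}$. Let $\varphi$ be the image of $\tilde\varphi$ in $\fg$. By the definition of the bracket,
\begin{equation}\label{eq:adjoint}
	f(a)=[\varphi,a]\gr\qquad\text{for all }a\in\fg.
\end{equation}

\begin{lemma}\label{lem:div}
In $\fg\otimes\fg\cong|A|^+\otimes|A|^+$, we have $\delta\gr(\varphi)=(\id\otimes S)\,|\bar\Delta_\omega|\big(\hdiv(f)\big)$.
\end{lemma}
\noindent Proof. For a letter $z$, define $d_z\colon T^+\to T$ and $\partial_z\colon T\to T\otimes T$ by
\[
	u=\sum_zd_z(u)\,z,\qquad \partial_z(z_1\cdots z_n)=\sum_{j:\,z_j=z}z_1\cdots z_{j-1}\otimes z_{j+1}\cdots z_n.
\]

We first compute the divergence. The map $\mathbf d\colon T^+\to P_0$, $u\mapsto\sum_zd_z(u)\otimes z$, is left $T$-linear, and $\mathbf d(\omega)=\partial_1(1\otimes\omega)$. Put
\[
	\lambda_0(a\otimes z)=f(a)\otimes z+a\,\mathbf d(F(z)),\qquad\lambda_1(a\otimes\omega)=f(a)\otimes\omega.
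\]
Then $\partial_0\lambda_0=f\partial_0$, and the Leibniz rule gives $\lambda_0\mathbf d=\mathbf dF$. As $F(\omega)=0$, it follows that $\lambda_0\partial_1=\partial_1\lambda_1$. Since $\Tr(\lambda_1)=0$, we obtain
\begin{equation}\label{eq:div}
	\hdiv(f)=\sum_z|d_zF(z)|\quad\text{in }|A|.
\end{equation}

On the other hand, substituting the formula for $\sigma$ into that for $\partial_z$ gives exactly the formula for $\delta\gr$. With the notation $|u\otimes v|=|u|\otimes|v|$, this says
\begin{equation}\label{eq:cob}
	\delta\gr(\tilde\varphi)=\sum_z|\partial_zF(z)|.
\end{equation}

To compare the two, put $\tilde\Delta=(\id\otimes S)\Delta$. We claim that $\partial_z\ell=\tilde\Delta(d_z\ell)$ for all $\ell\in L$. This is clear for letters. For a letter $v$, $\ell\in L$ and $u\in T$, we have, with Kronecker's $\delta_{vz}$,
\begin{align*}
	\partial_z[v,\ell]&=(v\otimes1)\,\partial_z\ell-\partial_z\ell\,(1\otimes v)-\delta_{vz}(\ell\otimes1-1\otimes\ell),& d_z[v,\ell]&=v\,d_z\ell-\delta_{vz}\ell,\\
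	\tilde\Delta(vu)&=(v\otimes1)\,\tilde\Delta(u)-\tilde\Delta(u)\,(1\otimes v),&\tilde\Delta(\ell)&=\ell\otimes1-1\otimes\ell.
\end{align*}
The claim follows by induction on the degree. Applying it to $\ell=F(z)$, we see from \eqref{eq:div} and \eqref{eq:cob} that the image of $\delta\gr(\tilde\varphi)$ in $|A|\otimes|A|$ is $(\id\otimes S)|\Delta|(\hdiv(f))$. Passing to $\fg\otimes\fg$ deletes the terms with a factor $|1|$. Since $\hdiv(f)$ has positive degree, this replaces $|\Delta|$ by $|\bar\Delta_\omega|$.\qed

\medskip
\noindent\textbf{Proof of Theorem \ref{thm:main}.} If $g\leq1$, then $L_\omega=H$ and $\Der^+(\hat L_\omega)=0$, so there is nothing to prove. Let $g\geq2$.

By \eqref{eq:adjoint}, each homogeneous component of $f$ acts on $\fg$ as an inner derivation. Hence $\exp(f)$ always preserves the bracket. It preserves the cobracket if and only if
\begin{equation}\label{eq:coder}
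	\delta\gr\circ f=(f\otimes\id+\id\otimes f)\circ\delta\gr,
\end{equation}
as one sees from the exponential and logarithm series, which converge because $f$ raises the degree. Both \eqref{eq:coder} and the condition on the divergence can be checked on each homogeneous component of $f$ separately. So we may assume that $f$ is homogeneous, and take $\varphi$ as above.

For $a\in\fg$, equations \eqref{eq:adjoint} and \eqref{eq:cocycle} give
\[
	\delta\gr(f(a))-(f\otimes\id+\id\otimes f)\,\delta\gr(a)=\delta\gr([\varphi,a]\gr)-\varphi\cdot\delta\gr(a)=-\,a\cdot\delta\gr(\varphi).
\]
Thus \eqref{eq:coder} holds if and only if $\delta\gr(\varphi)$ is $\fg$-invariant. By Proposition \ref{prop:inv}, this means $\delta\gr(\varphi)=0$. Since $S$ induces an involution of $\fg$, Lemma \ref{lem:div} shows that this is equivalent to $|\bar\Delta_\omega|(\hdiv(f))=0$.\qed

\end{document}
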